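\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openproblem}{Open Problem}
\newcommand{\NP}{\textsf{NP}}

\title{Matching Cuts in Graphs of High Girth without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Matching Cut} problem asks whether a connected graph has an edge cut whose edges are pairwise disjoint. Feghali, Lucke, Paulusma and Ries proved that, for every fixed~$g$, it is \NP-complete for bipartite graphs of girth at least~$g$ and maximum degree at most~$60$. Their gadget is a Ramanujan graph. We give an elementary proof, in which the gadget is built greedily by majority votes. It uses no algebra, number theory, expansion or probability, and it lowers the degree bound from $60$ to~$6$. The same construction lowers their bound for \textsc{Disconnected Perfect Matching} from $74$ to~$7$, and gives the explicit bound $4d+2$ for \textsc{$d$-Cut}.
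\end{abstract}

\section{Introduction}\label{s-intro}

Split the vertices of a connected graph into two non-empty sets. The edges between the two sets form an \emph{edge cut}. It is a \emph{$d$-cut} if no vertex is incident with more than $d$ of its edges, and a $1$-cut is called a \emph{matching cut}. A perfect matching is \emph{disconnected} if some subset of it is a matching cut. The problems \textsc{$d$-Cut}, \textsc{Matching Cut} and \textsc{Disconnected Perfect Matching} ask whether a given connected graph has the object in question. The study of matching cuts goes back to Graham~\cite{Gr70}.

\medskip
\noindent
\textbf{Our Focus.}
We consider inputs of high \emph{girth}, that is, without short cycles. Whether \textsc{Matching Cut} stays hard on such inputs was a question of Bonsma~\cite{Bo09}, which Feghali, Lucke, Paulusma and Ries~\cite{FLPR} answered after twenty years. The main difficulty is to find a graph of high girth and bounded degree that has no matching cut. They take a Ramanujan graph of Lubotzky, Phillips and Sarnak~\cite{LPS88}, choose its parameters by Dirichlet's theorem on primes, and rule out matching cuts by the eigenvalue bound on edge expansion~\cite{AM85,Do84}. Their argument is short once these theorems are granted, but the first of them rests on deep results about modular forms. We address the following question:

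\medskip
\noindent
\emph{Can the gadget be built, and verified, from first principles?}

\subsection{Other Relevant Known Results}\label{s-known}

\noindent
\textbf{Matching Cuts and $d$-Cuts.}
Chv\'atal~\cite{Ch84} showed that \textsc{Matching Cut} can be solved in polynomial time if the maximum degree is at most~$3$. Bonsma~\cite{Bo09} showed hardness for planar graphs of girth~$5$. In~\cite{FLPR}, hardness is obtained for bipartite graphs of any fixed lower bound on the girth, with maximum degree at most~$60$ for \textsc{Matching Cut} and at most an unspecified $f(d)$ for \textsc{$d$-Cut}. Recently, Neopryatnaya, Verdenko and Voronov~\cite{NVV} gave elementary constructions of sparse graphs without $d$-cuts, but these graphs have short cycles and unbounded degree.

The next theorem is the only result that our proofs take from the literature. The reductions in~\cite{FLPR} start from it too.

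\begin{theorem}[\cite{Ch84,GS21}]\label{t-known}
\textsc{Matching Cut} is \NP-complete for graphs of maximum degree at most~$4$. For every $d\geq 2$, \textsc{$d$-Cut} is \NP-complete for graphs of maximum degree at most $2d+2$.
\end{theorem}

\noindent
\textbf{Disconnected Perfect Matchings.}
This problem is due to Bouquet and Picouleau~\cite{BP}, who proved it hard for planar graphs of girth~$5$. In~\cite{FLPR}, it is proved hard for bipartite graphs of any fixed lower bound on the girth and maximum degree at most~$74$.

\subsection{Our Results}\label{s-results}

In Section~\ref{s-girth} we prove, for every $g\geq 3$, that the following problems are \NP-complete for bipartite graphs of girth at least~$g$:
\begin{itemize}
\item \textsc{Matching Cut}, with maximum degree at most $6$ (Theorem~\ref{t-mc});
\item \textsc{$d$-Cut}, for every $d\geq 1$, with maximum degree at most $4d+2$ (Theorem~\ref{t-dcut});
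\item \textsc{Disconnected Perfect Matching}, with maximum degree at most $7$ (Theorem~\ref{t-dpm}).
\end{itemize}
These statements imply the three girth theorems of~\cite{FLPR}. They also answer the question, posed there, of whether $60$ and $74$ can be lowered. The whole proof for \textsc{Matching Cut} consists of Lemma~\ref{l-gadget} and Theorem~\ref{t-mc}.

The idea is that a vertex must lie on the same side of a matching cut as the majority of any three of its neighbours. If we grow a graph by attaching each new vertex to three older ones, then the initial vertices determine the whole cut. So there is a fixed finite list of candidate cuts, and we can keep growing the graph to dispose of them one at a time.

Several ingredients are borrowed. From~\cite{FLPR} we take the plan of reducing \textsc{Matching Cut} to itself with a gadget that has no matching cut but has a perfect matching. As in~\cite{FLPR} (where a simplification is credited to Hoang-Oanh Le), and earlier in Moshi's reduction~\cite{Mo89}, each edge is simulated by two connections, one for each of its ends. Preserving girth by joining only distant vertices goes back to Erd\H{o}s and Sachs~\cite{ES63}. Driving a bundle of signals to agreement by majority gates is von Neumann's idea~\cite{vN56}, and treating the possible states one after another is the usual way to find a synchronising word of an automaton (see~\cite{Ce64}). To our knowledge, their combination in Lemma~\ref{l-gadget} is new.

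\section{Preliminaries}\label{s-pre}

All graphs are finite and simple. We call the two classes of a bipartite graph its \emph{sides}, left and right. Throughout, $g\geq 3$ is a fixed integer. Two vertices are \emph{far} if their distance is at least~$g$; vertices in different components are far. Two edges are \emph{far} if each end of one is far from each end of the other.

A \emph{colouring} makes each vertex red or blue. It is \emph{good} if every vertex has at most one neighbour of the other colour. Unlike the valid colourings of~\cite{FLPR}, a good colouring may be monochromatic. A graph is \emph{immune} if all its good colourings are monochromatic. In particular, immune graphs are connected. The following facts are immediate from the definitions.

\begin{observation}\label{o}
\leavevmode
\begin{itemize}
\item[(i)] The matching cuts of a connected graph are exactly the sets of bichromatic edges of its good colourings that use both colours.
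\item[(ii)] In a good colouring, a vertex has the majority colour of any three of its neighbours.
\item[(iii)] In a good colouring, every immune subgraph is monochromatic.
\end{itemize}
\end{observation}

\section{Hardness for Arbitrary Given Girth}\label{s-girth}

We treat \textsc{Matching Cut} and \textsc{$d$-Cut} in Section~\ref{s-31}, and \textsc{Disconnected Perfect Matching} in Section~\ref{s-32}. All three problems clearly belong to \NP, so we only prove hardness.

\subsection{Matching Cut and $d$-Cut}\label{s-31}

We begin with the gadget. The fact that $M$ is a perfect matching will not be used until Section~\ref{s-32}.

\begin{lemma}\label{l-gadget}
For all $g\geq 3$ and $t\geq 1$, there is an immune bipartite graph $F$ of girth at least~$g$ and maximum degree at most~$6$. Moreover, $F$ has a perfect matching $M$ that contains $t$ pairwise far edges whose ends have degree at most~$3$.
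\end{lemma}

\begin{proof}
Let $n=(t+4)6^g$. Start with the bipartite graph formed by $n$ disjoint edges, and put two \emph{tokens} on each of its $2n$ vertices. We call these edges and vertices \emph{initial}. We grow the graph by \emph{moves} of the following kind; see Figure~\ref{f-move}.
\begin{quote}
Name the sides $X$ and $Y$, in either order. Choose two tokens in $X$ and three in $Y$, lying on five pairwise far vertices. Add two adjacent vertices $x\in X$ and $y\in Y$. Join $x$ to the three chosen vertices of $Y$, and $y$ to the two chosen vertices of $X$. Then transfer the two tokens in $X$ to $x$, and the three in $Y$ to~$y$.
\end{quote}
The graph stays bipartite, with $2n$ tokens on each side. The initial edges and the edges $xy$ form a perfect matching~$M$. The girth stays at least $g$, as any new cycle contains a path of the old graph between two of the five chosen vertices. A vertex gains a neighbour exactly when it loses a token, so initial vertices have degree at most~$3$ and all others have degree at most~$6$.

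Hence fewer than $6^g/5$ vertices are at distance less than $g$ from any given vertex. As no vertex holds more than three tokens,
\begin{equation}\label{e-ball}
\text{fewer than $6^g$ tokens are at distance less than $g$ from any given vertex.}
\end{equation}
Likewise, each initial edge is far from all but at most $6^g$ initial edges. So, whatever moves we make, we can greedily pick $t$ pairwise far initial edges in the final graph. It remains to make this graph immune.

A \emph{seed} is a colouring of the initial vertices. We extend each seed along the moves by \emph{majority rule}: first $x$ takes the majority colour of its three old neighbours, and then $y$ takes the majority colour of $x$ and its two old neighbours. A token has the colour of the vertex that holds it. A seed is \emph{settled} if it gives all tokens the same colour. Note that a settled seed remains settled after any move.

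\medskip
\noindent
\textbf{Claim.} \emph{At any stage, any given seed can be settled by further moves.}

\medskip
\noindent
By symmetry, assume that at least half of the tokens are red and that some token is blue. It suffices to find a move that increases the number of red tokens. Let $Y$ be a side with at least as many blue tokens as the other side~$X$. Then $Y$ has a blue token, and $X$ has at least $n$ red tokens. Also, $Y$ has at least $n$ tokens of one colour. Choose a blue token in $Y$, then a pair of further tokens of equal colour in $Y$, and then two red tokens in~$X$. By~\eqref{e-ball} and $n\geq 4\cdot 6^g$, each of them can be chosen far from the earlier ones.

Make the move with these five tokens. Then $y$ is red. If the pair is red, then $x$ is red, and the number of red tokens among the five rises from four to five. If the pair is blue, then it rises from two to three, as $y$ receives three tokens. This proves the claim.

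\medskip
We settle the $2^{2n}$ seeds one after another and let $F$ be the resulting graph. Let $c$ be a good colouring of~$F$. By Observation~\ref{o}(ii), $c$ arises from its seed by majority rule. So all tokens end on vertices of the same colour, say red. Suppose that there is a blue vertex, and let $v$ be one that was created as late as possible. Then $v$ has lost all its tokens. It had at least two, and it lost them in different moves. Each of these moves gave $v$ a neighbour created after $v$, which is red. So $v$ has two red neighbours, a contradiction. Hence $F$ is immune.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  rv/.style={circle,draw,fill=red!80!black,inner sep=0pt,minimum size=2.6mm},
  bv/.style={circle,draw,fill=cyan!30,inner sep=0pt,minimum size=2.6mm}]
\begin{scope}
\node[bv] (a) at (0,0) {}; \node[rv] (b) at (1,0) {}; \node[rv] (c) at (2,0) {};
\node[rv] (d) at (3.3,0) {}; \node[rv] (e) at (4.3,0) {};
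\node[rv,label=above:{$x$ (2 tokens)}] (x) at (1,1.3) {};
\node[rv,label=above:{$y$ (3 tokens)}] (y) at (3.8,1.3) {};
\draw (a)--(x) (b)--(x) (c)--(x) (d)--(y) (e)--(y);
\draw[ultra thick] (x)--(y);
\node at (1,-0.55) {in $Y$}; \node at (3.8,-0.55) {in $X$};
\end{scope}
\begin{scope}[shift={(7,0)}]
\node[bv] (a) at (0,0) {}; \node[bv] (b) at (1,0) {}; \node[bv] (c) at (2,0) {};
\node[rv] (d) at (3.3,0) {}; \node[rv] (e) at (4.3,0) {};
\node[bv,label=above:{$x$ (2 tokens)}] (x) at (1,1.3) {};
\node[rv,label=above:{$y$ (3 tokens)}] (y) at (3.8,1.3) {};
\draw (a)--(x) (b)--(x) (c)--(x) (d)--(y) (e)--(y);
\draw[ultra thick] (x)--(y);
\node at (1,-0.55) {in $Y$}; \node at (3.8,-0.55) {in $X$};
\end{scope}
\end{tikzpicture}
\caption{A move, coloured as in the two cases of the claim (red is dark, blue is light). Each bottom vertex gives up one token. In both cases one red token is gained.}\label{f-move}
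\end{figure}

\noindent
We call the $t$ edges of Lemma~\ref{l-gadget} the \emph{port edges} of $F$, and their ends \emph{ports}. For fixed $g$ and $t$, the graph $F$ is fixed, so the reductions below run in polynomial time.

\begin{theorem}\label{t-mc}
Let $g\geq 3$. Then \textsc{Matching Cut} is \NP-complete for bipartite graphs with girth at least~$g$ and maximum degree at most~$6$.
\end{theorem}

\begin{proof}
We reduce from Theorem~\ref{t-known}. Let $G$ be a connected graph of maximum degree at most~$4$, and take $F$ from Lemma~\ref{l-gadget} with $t=6$. The graph $G'$ consists of the vertices of $G$, without its edges, and a copy $F_u$ of $F$ for each $u\in V(G)$. We join each $u\in V(G)$ to two left ports of $F_u$, and to one left port of $F_v$ for every neighbour $v$ of $u$ in~$G$. Each copy has six left ports, so we can do this using each port at most once.

The graph $G'$ is connected and has maximum degree at most~$6$. It is bipartite, with $V(G)$ on the right side. A cycle that does not lie in one copy of $F$ passes through some copy between two distinct left ports, and these are far in that copy. So $G'$ has girth at least~$g$.

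Call a colouring of $G'$ \emph{uniform} if $V(F_u)\cup\{u\}$ is monochromatic for every $u\in V(G)$. Every good colouring of $G'$ is uniform, since $F_u$ is immune and $u$ has two neighbours in it. Restriction to $V(G)$ is a bijection from the uniform colourings of $G'$ to the colourings of~$G$. In a uniform colouring, a vertex of $F_u$ has at most one neighbour of the other colour, since it has at most one neighbour outside~$F_u$. A vertex $u\in V(G)$ has as many neighbours of the other colour in $G'$ as in~$G$. So a uniform colouring is good if and only if its restriction is good, and the two use the same colours. By Observation~\ref{o}(i), $G'$ has a matching cut if and only if $G$ has one.
\end{proof}

\noindent
To pass to $d$-cuts, we let $2d+1$ neighbours vote instead of three.

\begin{theorem}\label{t-dcut}
Let $d\geq 1$ and $g\geq 3$. Then \textsc{$d$-Cut} is \NP-complete for bipartite graphs with girth at least~$g$ and maximum degree at most~$4d+2$.
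\end{theorem}

\begin{proof}
In this proof, a colouring is good if every vertex has at most $d$ neighbours of the other colour, and immunity refers to this notion. Observation~\ref{o} then holds with $d$-cuts in~(i) and $2d+1$ neighbours in~(ii).

Let $\Delta=4d+2$, $t=3d+3$ and $n=(t+4d)\Delta^g$. We repeat the proof of Lemma~\ref{l-gadget}, with $d+1$ tokens on each initial vertex. A move now uses $2d$ tokens in $X$ and $2d+1$ tokens in $Y$, on pairwise far vertices. Initial vertices have degree at most $d+2$, and all others have degree at most~$\Delta$. No vertex holds more than $2d+1$ tokens, so~\eqref{e-ball} and the choice of port edges hold with $\Delta^g$ in place of $6^g$.

In the claim, $X$ again has at least $n$ red tokens and $Y$ has at least $n$ tokens of one colour. As $n\geq 4d\Delta^g$, we can choose a blue token in $Y$, then $2d$ further tokens of equal colour in $Y$, and then $2d$ red tokens in $X$, all pairwise far. The vertex $y$ is red, and $x$ takes the colour of the $2d$ further tokens. So the number of red tokens involved rises from $4d$ to $4d+1$, or from $2d$ to $2d+1$. Every vertex starts with at least $d+1$ tokens, so a latest blue vertex would have $d+1$ red neighbours. Hence $F$ is immune.

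Now let $G$ be connected with maximum degree at most $2d+2$, as in Theorem~\ref{t-known}. We build $G'$ as in Theorem~\ref{t-mc}, but join $u$ to $d+1$ left ports of $F_u$ instead of two. The $3d+3$ left ports suffice. Ports have degree at most $d+3\leq\Delta$ in $G'$, and vertices of $G$ have degree at most $3d+3\leq\Delta$. Good colourings of $G'$ are uniform, since $u$ has $d+1$ neighbours in~$F_u$. The rest of that proof applies unchanged.
\end{proof}

\subsection{Disconnected Perfect Matching}\label{s-32}

We now represent each edge of the input graph by a long alternating cycle. Switching the perfect matching along this cycle corresponds to cutting the edge.

\begin{theorem}\label{t-dpm}
Let $g\geq 3$. Then \textsc{Disconnected Perfect Matching} is \NP-complete for bipartite graphs with girth at least~$g$ and maximum degree at most~$7$.
\end{theorem}

\begin{proof}
Increasing $g$ if necessary, we assume that $g$ is even. Let $G$ be an instance of \textsc{Matching Cut} of maximum degree at most~$4$, and take $F$ from Lemma~\ref{l-gadget} with $t=4g+1$. For each $u\in V(G)$, take a copy $F_u$ of $F$ and single out one of its port edges,~$e_u$. Let $M^*$ be the union of the copies of~$M$.

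For each edge $uv$ of $G$, reserve $g$ port edges of $F_u$ and $g$ port edges of $F_v$, other than $e_u$ and $e_v$, for this edge alone. List them together with $e_u$ and $e_v$ as $f_0,\ldots,f_{2g+1}$, where $f_0=e_u$ and $f_{g+1}=e_v$, and where $f_i$ lies in $F_u$ for even $i$ and in $F_v$ for odd~$i$. Join the right end of each $f_i$ to the left end of $f_{i+1}$ (indices modulo $2g+2$), and call the new edges \emph{links}. This creates a cycle $C_{uv}$ that alternates between $M^*$ and the links between $F_u$ and~$F_v$. Let $G'$ be the resulting graph. It is connected and bipartite, and $M^*$ is a perfect matching of it. Each port meets at most four links, so $G'$ has maximum degree at most~$7$.

Suppose that $G'$ has a cycle $C$ of length less than~$g$. Then $C$ contains a link. Deleting the links from $C$ leaves paths, each running between ports within one copy of~$F$. Since distinct port edges are far and $F$ has girth at least $g$, each of these paths is a single vertex or a port edge. So $C$ lies in the union of the cycles~$C_{uv}$. But every link lies on one of the two paths of some $C_{uv}$ between $e_u$ and~$e_v$. Such a path has length $2g+1$, and its inner vertices have degree~$2$ in the union. Hence $C$ contains a whole such path, a contradiction.

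First let $G$ have a matching cut $K$, given by a colouring~$c$. Give all of $F_u$ the colour~$c(u)$. The bichromatic edges of $G'$ are the links of the cycles $C_{uv}$ with $uv\in K$. These cycles are vertex-disjoint, because $K$ is a matching. Switching $M^*$ along all of them gives a perfect matching that contains every bichromatic edge. So $G'$ has a disconnected perfect matching.

Conversely, let $G'$ have a disconnected perfect matching. Then it has a good colouring that uses both colours. Each $F_u$ is monochromatic, and we give $u$ its colour. An end of $e_u$ has a neighbour in $F_v$ for every neighbour $v$ of $u$, so at most one such $v$ differs in colour from~$u$. We obtain a good colouring of $G$ that uses both colours, so $G$ has a matching cut.
\end{proof}

\section{Consequences and Open Problems}\label{s-con}

It was observed in~\cite{FLPR} that bounded average degree and high girth do not force a matching cut. By Lemma~\ref{l-gadget}, this already fails for bipartite graphs of maximum degree at most~$6$. Theorem~\ref{t-mc} and Chv\'atal's algorithm for maximum degree~$3$ leave two degree bounds undecided.

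\begin{openproblem}
For $\Delta\in\{4,5\}$, is \textsc{Matching Cut} \NP-complete for graphs of girth at least~$g$ and maximum degree at most~$\Delta$, for every fixed~$g$?
\end{openproblem}

\noindent
The price of our construction is its size. Each seed is settled within $2n$ moves, so our bound on $|V(F)|$ is doubly exponential in~$g$, while the Ramanujan graphs used in~\cite{FLPR} have singly exponential size. This does not affect the theorems above, in which $g$ is fixed.

\begin{openproblem}
Can the moves in Lemma~\ref{l-gadget} be chosen so that $F$ has $2^{O(g)}$ vertices for fixed~$t$?
\end{openproblem}

\end{document}
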